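\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of the Fu--Wang--Wu theorem]{A short proof of the Fu--Wang--Wu theorem on the form-type Calabi--Yau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the form-type Calabi--Yau equation is uniquely solvable on a compact K\"ahler manifold of nonnegative orthogonal bisectional curvature. The number $M=\sup|\Delta u|$ satisfies $M\le C+CM^{1-1/(2n)}$, so the second order estimate closes by itself. No separate $C^0$ or gradient estimate is needed. The only analytic results quoted are textbook facts about linear elliptic operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\eta)$ be a compact connected K\"ahler manifold of dimension $n\ge2$, and let $\omega_0$ be a Hermitian metric on $X$. Call a real function $u$ \emph{admissible} if
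\[
\omega_0^{n-1}+\tfrac{\sqrt{-1}}2\,\partial\bar\partial u\wedge\eta^{n-2}>0 .
\]
This form then equals $\omega_u^{n-1}$ for a unique Hermitian metric $\omega_u$. The metric $\eta$ has \emph{nonnegative orthogonal bisectional curvature} if $R_{i\bar ik\bar k}\ge0$ for $i\ne k$ in every unitary frame.

\begin{theorem}[Fu--Wang--Wu \cite{FWW}]
Suppose that $\eta$ has nonnegative orthogonal bisectional curvature. For every $f\in C^\infty(X)$ there are a smooth admissible function $u$ and a constant $\kappa>0$ with
\begin{equation}\label{main}
\omega_u^n=\kappa\,e^{f}\omega_0^n .
\end{equation}
The constant $\kappa$ is unique, and $u$ is unique up to an additive constant.
\end{theorem}

In \cite{FWW}, $f$ is normalized by $\int e^f\omega_0^n=\int\omega_0^n$. Integrating \eqref{main} then gives $\kappa=\int\omega_u^n/\int\omega_0^n$, which is the equation as written there. Theorem~1 of \cite{FWW} also assumes that $\omega_0$ is balanced. We do not use this.

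\subsection*{Known proofs}
The proof in \cite{FWW} obtains $\Delta u\le C+C(u-\inf u)$ by a long coordinate computation with $(n-1,n-1)$-forms. It then bounds $u$ by two Moser iterations and an exponential integrability estimate. For the $C^{2,\alpha}$ bound it develops a complex Aleksandrov maximum principle and appeals to the Evans--Krylov procedure. Openness is taken from \cite{FWW0}.

Tosatti and Weinkove \cite{TW} removed the curvature hypothesis, and Sz\'ekelyhidi \cite{Sz} treated a large class of equations on Hermitian manifolds. Their proofs need a separate $C^0$ estimate, a second order estimate of Hou--Ma--Wu type \cite{HMW}, and a blow-up argument with a Liouville theorem of Dinew--Ko\l odziej type \cite{DK}. Recently Chu--Liu \cite{CL} (for Hessian equations) and Guo--Song \cite{GS} (for general concave equations) avoided the Liouville theorem by using stability estimates and auxiliary Monge--Amp\`ere equations. These routes still need separate $C^0$, gradient and second order estimates, followed by Evans--Krylov theory (see \cite{TWWY}).

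\subsection*{What is new}
Our contribution is the proof. We keep the curvature hypothesis of \cite{FWW} and simplify the argument in three ways.
\begin{enumerate}
\item \emph{The $C^0$ estimate disappears as a separate step.} Admissibility alone bounds $\Delta u$ in $L^1$, so $\osc u$ is sublinear in $\sup|\Delta u|$. The maximum principle bounds $\sup|\Delta u|$ linearly in $\osc u$. Hence both are bounded. The single line \eqref{close} replaces all of \cite[\S3]{FWW}.
\item \emph{The computation of \cite[\S2]{FWW} shrinks to a few lines.} After applying the Hodge star, the complex Hessian of $u$ is minus the unknown matrix, up to a multiple of the identity and a fixed tensor. The Ricci identity does not see multiples of the identity.
\item \emph{No nonlinear regularity theorem is quoted.} The same two formulas that give the second order bound also give the H\"older estimate, by a short argument from the real weak Harnack inequality.
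\end{enumerate}

Several ingredients are borrowed. The Hodge star reformulation is from \cite{TW}. The test function $\Delta u-Au$ and the pairing of curvature terms appear in \cite{Hou,FWW}. The $L^1$ bound on the trace is used, as input to a Moser iteration, in \cite{TWKT}, and an interpolation against the gradient is used in \cite{ZZ}. Section~\ref{holder} is a variant of Evans's argument \cite{E}, \cite[\S17.4]{GT}, in which a finite net of positive definite matrices replaces the usual matrix decomposition lemma.

\subsection*{Results quoted}
We use the strong maximum principle, linear Schauder theory \cite[Chapters 3 and 6]{GT}, and the following two facts.

\smallskip
\noindent\textbf{(A)} For $v\in C^2(X)$ we have $\osc v\le C(X,\eta)\,\|\Delta v\|_{L^{2n}}$.

This is H\"older's inequality in Green's formula. The Green function is $O(d(x,y)^{2-2n})$ \cite[Theorem 4.13]{Au}, so it is bounded in $L^{2n/(2n-1)}$ uniformly in $x$.

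\smallskip
\noindent\textbf{(B)} (Krylov--Safonov weak Harnack inequality \cite[Theorem 9.22]{GT}.) Let $L=\sum a^{ij}(x)\partial_i\partial_j$ be uniformly elliptic on a Euclidean ball $D_{2r}$. Suppose that $v\in C^2$ satisfies $v\ge0$ and $Lv\le K$ there, where $K\ge0$ is a constant. Then, on the concentric ball $D_r$,
\[
\Big(\frac1{|D_r|}\int_{D_r}v^p\Big)^{1/p}\le C\Big(\inf_{D_r}v+Kr^2\Big).
\]
Here $p,C>0$ depend only on the dimension and the ellipticity constants.

\section{The equation in matrix form}

Identify real $(1,1)$-forms with Hermitian matrices in $\eta$-unitary frames, so that $\eta$ is $I$ and $\frac{\sqrt{-1}}2\partial\bar\partial u$ is $(u_{i\bar j})$. Write $\Delta u=\sum u_{i\bar i}$, and let $|\cdot|$ be the Hilbert--Schmidt norm. For a Hermitian matrix $B$ put
\[
\widehat B=(\tr B)I-B .
\]
Each eigenvalue of $\widehat B$ is a sum of $n-1$ eigenvalues of $B$. So $\widehat B$ is positive (semi)definite whenever $B$ is.

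Let $*$ be the Hodge star of $\eta$. If a $(1,1)$-form $\gamma$ has matrix $B$, diagonalizing $B$ gives
\[
*(\gamma\wedge\eta^{n-2})=(n-2)!\,\widehat B,\qquad
*\gamma^{n-1}=(n-1)!\,(\det B)B^{-1}\quad(\text{for }B>0).
\]
Put $H=*\omega_0^{n-1}/(n-2)!>0$ and
\begin{equation}\label{G}
G=G_u=H+(\Delta u)I-(u_{i\bar j}).
\end{equation}
Then $u$ is admissible exactly when $G>0$. In that case $G=*\omega_u^{n-1}/(n-2)!$, and $\det G/\det H=(\omega_u^n/\omega_0^n)^{n-1}$. Thus \eqref{main}, with $b=(n-1)\log\kappa$, is the case $t=1$ of
\begin{equation}\label{eq}
\log\det G=F:=\log\det H+t(n-1)f+b,\qquad G>0 .
\end{equation}

Let $\nabla$ be the Levi-Civita connection of $\eta$, and define
\[
L_B=\sum_{k,l}\widehat B_{l\bar k}\nabla_{\bar l}\nabla_k
\]
on functions and tensors. On functions, $L_Bv=\tr\big(B\,[(\Delta v)I-(v_{i\bar j})]\big)$. If $B>0$, this is a real elliptic operator, and in holomorphic coordinates it has no lower order terms. The linearization of $u\mapsto\log\det G_u$ is $L:=L_{G^{-1}}$.

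We need two formulas. The first comes from differentiating \eqref{eq} twice. In any unitary frame and for each $k$,
\begin{equation}\label{diff}
\tr(G^{-1}\nabla_{\bar k}\nabla_kG)=F_{k\bar k}+\big|G^{-1/2}(\nabla_kG)G^{-1/2}\big|^2 .
\end{equation}
The second is the Ricci identity for $u_{i\bar jk\bar l}=\nabla_{\bar l}\nabla_ku_{i\bar j}$:
\begin{equation}\label{ricci}
u_{i\bar jk\bar l}-u_{k\bar li\bar j}=\sum_p\big(R_{i\bar pk\bar l}\,u_{p\bar j}-R_{k\bar pi\bar j}\,u_{p\bar l}\big).
\end{equation}
Indeed, at the center of normal coordinates $R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}\eta_{i\bar j}$, so that $u_{i\bar jk\bar l}=\partial_i\partial_{\bar j}\partial_k\partial_{\bar l}u+\sum_pR_{i\bar pk\bar l}u_{p\bar j}$.

In the next two sections, $(u,b)$ is a smooth solution of \eqref{eq} for some $t\in[0,1]$. All constants, including those in $O(\cdot)$, depend only on $(X,\eta)$, $\omega_0$ and $f$.

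\section{The second order bound}

\begin{proposition}\label{p1}
We have $|b|+\osc u+\sup|\Delta u|\le C$ and $C^{-1}I\le G\le CI$.
\end{proposition}

\begin{proof}
At a maximum of $u$ we have $G\le H$, and at a minimum $G\ge H$. Hence $|b|\le(n-1)\sup|f|$, and so $\|F\|_{C^2}\le C$.

Put $w=\Delta u$ and $M=\sup|w|$. At a given point choose a unitary frame in which $G=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Insert $(u_{i\bar j})=wI-G+H$ in the right side of \eqref{ricci}. The term $wI$ cancels, because $R_{i\bar jk\bar l}=R_{k\bar li\bar j}$. This leaves
\[
u_{i\bar ik\bar k}-u_{k\bar ki\bar i}=R_{i\bar ik\bar k}(\lambda_k-\lambda_i)+O(1).
\]
By \eqref{G}, $\nabla_{\bar k}\nabla_kG_{i\bar i}=w_{k\bar k}-u_{i\bar ik\bar k}+O(1)$. Summing over $k$ and using $\sum_ku_{k\bar ki\bar i}=w_{i\bar i}$, we get
\[
\Delta w-w_{i\bar i}=\sum_k\nabla_{\bar k}\nabla_kG_{i\bar i}+\sum_kR_{i\bar ik\bar k}(\lambda_k-\lambda_i)+O(1).
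\]
Divide by $\lambda_i$ and sum over $i$. The left side becomes $Lw$, and \eqref{diff} gives
\[
Lw\ \ge\ \Delta F+\sum_{i<k}R_{i\bar ik\bar k}\frac{(\lambda_i-\lambda_k)^2}{\lambda_i\lambda_k}-C_0\tr G^{-1}.
\]
The sum is nonnegative. This is the only use of the curvature hypothesis.

Fix $A>0$ with $AH\ge(C_0+1)I$. Since $Lu=n-\tr(G^{-1}H)$, we obtain
\[
L(w-Au)\ge\tr G^{-1}-C .
\]
At a maximum point of $w-Au$, the $\lambda_i$ are therefore bounded below by a positive constant. Their product is $e^F$, so they are also bounded above there. Since
\begin{equation}\label{trace}
(n-1)w=\tr G-\tr H,
\end{equation}
we have $w\le C$ at that point, and hence $w\le C+A\osc u$ on $X$. By \eqref{trace}, also $w\ge-C$ on $X$. Thus
\begin{equation}\label{linear}
M\le C+A\osc u .
\end{equation}

From $w\ge-C$ and $\int_Xw\,\eta^n=0$ we get $\|w\|_{L^1}\le C$. So (A) gives
\begin{equation}\label{close}
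\osc u\le C\|w\|_{L^{2n}}\le C\|w\|_{L^1}^{1/(2n)}M^{1-1/(2n)}\le CM^{1-1/(2n)} .
\end{equation}
Together, \eqref{linear} and \eqref{close} give $M\le C+CM^{1-1/(2n)}$. Hence $M\le C$ and $\osc u\le C$. Now \eqref{trace} gives $G\le CI$, and $\det G=e^F$ gives $G\ge C^{-1}I$.
\end{proof}

\section{The H\"older bound}\label{holder}

\begin{proposition}\label{p2}
We have $\|\Delta u\|_{C^\alpha}\le C$ for a uniform $\alpha\in(0,1)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p1}, $(u_{i\bar j})$ is bounded and $L$ is uniformly elliptic. Cover $X$ by finitely many holomorphic coordinate balls $\{|z|<1\}$, each with coordinates and a smooth unitary frame defined near $\{|z|\le2\}$. We work on one such set $\{|z|\le2\}$, where $G$ is a matrix-valued function.

Fix a uniform $\varepsilon>0$ so small that the compact set
\[
\mathcal K=\{B:\ \varepsilon I\le B\le\varepsilon^{-1}I\}
\]
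contains every Hermitian matrix within distance $2\varepsilon$ of a value of $G^{-1}$. Fix $B_1,\dots,B_N\in\mathcal K$ such that every point of $\mathcal K$ is within $\varepsilon$ of some $B_a$. We claim that the functions $w_a=\tr(B_aG)$ satisfy
\begin{gather}
Lw_a\ge-C,\label{sub}\\
\varepsilon\,|G(x)-G(y)|\le\max_a\big(w_a(x)-w_a(y)\big)+C|x-y|.\label{net}
\end{gather}

\emph{Proof of \eqref{sub}.} For $B,B'\in\mathcal K$, \eqref{G} gives
\[
\tr(B\,L_{B'}G)=\sum_{i,j,k,l}\widehat B_{j\bar i}\,\widehat{B'}_{l\bar k}\,u_{i\bar jk\bar l}+O(1).
\]
By \eqref{ricci}, this is symmetric in $B$ and $B'$ up to $O(1)$. Regard $B_a$ as a tensor with constant components in our frame. Its covariant derivatives are bounded, so
\[
Lw_a=\tr(B_a\,L_{G^{-1}}G)+O(1+|\nabla G|)=\tr(G^{-1}L_{B_a}G)+O(1+|\nabla G|).
\]
Apply \eqref{diff} in a frame that diagonalizes $\widehat{B_a}\ge\varepsilon I$ at the given point. It gives $\tr(G^{-1}L_{B_a}G)\ge c|\nabla G|^2-C$ with $c>0$. The quadratic term absorbs the linear error, and \eqref{sub} follows.

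\emph{Proof of \eqref{net}.} We may assume that $E=G(x)-G(y)$ is nonzero. By concavity of $\log\det$,
\[
\tr\big(G(y)^{-1}E\big)\ge F(x)-F(y)\ge-C|x-y|.
\]
Choose $B_a$ within $\varepsilon$ of $G(y)^{-1}+2\varepsilon E/|E|\in\mathcal K$. Then
\[
w_a(x)-w_a(y)=\tr(B_aE)\ge-C|x-y|+2\varepsilon|E|-\varepsilon|E|,
\]
which is \eqref{net}.

\emph{Decay of oscillation.} Let $D_r$ be the ball of radius $r$ about a point of $\{|z|<1\}$, and put $\sigma(r)=\sum_a\osc_{D_r}w_a$. For $r\le\frac12$ set $v_a=\sup_{D_{2r}}w_a-w_a$. On $D_{2r}$ we have $v_a\ge0$, and $Lv_a\le C$ by \eqref{sub}. Moreover,
\[
\sum_a\inf_{D_r}v_a\le\sigma(2r)-\sigma(r).
\]
By \eqref{net}, every $y\in D_r$ satisfies
\[
\sigma(2r)\le C\sup_{x\in D_{2r}}|G(x)-G(y)|\le C\sum_av_a(y)+Cr .
\]
Take the $L^p$ mean over $y\in D_r$ and apply (B) to each $v_a$. (If $p<1$, the triangle inequality costs a factor depending only on $p$ and $N$.) We get
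\[
\sigma(2r)\le C\big(\sigma(2r)-\sigma(r)+r\big),
\]
that is, $\sigma(r)\le(1-C^{-1})\sigma(2r)+r$. Since $\sigma(1)\le C$, iteration over dyadic radii gives $\sigma(r)\le Cr^\alpha$ for some $\alpha\in(0,1)$. By \eqref{net}, $G$ is bounded in $C^\alpha$. By \eqref{trace}, so is $\Delta u$.
\end{proof}

\section{Proof of the theorem}

We use the following observation twice.
\begin{equation}\label{mp}
\text{If $B>0$ on $X$ and $L_Bv$ is constant, then $v$ is constant.}
\end{equation}
Indeed, evaluating at a maximum and at a minimum of $v$ shows that $L_Bv=0$, and the strong maximum principle applies.

\subsection*{Uniqueness}
Let $(u,b)$ and $(u',b')$ solve \eqref{eq} with $t=1$. Then
\[
b-b'=\log\det G_u-\log\det G_{u'}=L_B(u-u'),
\]
where $B=\int_0^1\big(sG_u+(1-s)G_{u'}\big)^{-1}ds>0$. By \eqref{mp}, $u-u'$ is constant, and so $b=b'$.

\subsection*{Existence}
Fix $x_0\in X$ and $0<\beta<\alpha$. On the open set $\{u\in C^{2,\beta}(X):G_u>0\}$ define
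\[
\Phi(u)=\log\det G_u-\log\det H-u(x_0)\in C^\beta(X).
\]
Let $S$ be the set of $t\in[0,1]$ for which $\Phi(u)=t(n-1)f$ has a solution. Such a solution satisfies \eqref{eq} with $b=u(x_0)$. It is smooth, by Schauder estimates for difference quotients \cite[Lemma 17.16]{GT}. Taking $u=0$ shows that $0\in S$.

\emph{$S$ is open.} The derivative of $\Phi$ at a solution is $v\mapsto Lv-v(x_0)$. It is a compact perturbation of the isomorphism $L-1:C^{2,\beta}\to C^\beta$, so it is Fredholm of index zero. If $Lv=v(x_0)$, then $v$ is constant by \eqref{mp}, and hence $v=v(x_0)=Lv=0$. So the derivative is invertible, and the inverse function theorem applies.

\emph{$S$ is closed.} Since $b=u(x_0)$, Proposition~\ref{p1} bounds $\sup|u|$. Proposition~\ref{p2} and the Schauder estimate for $\Delta$ then bound $u$ in $C^{2,\alpha}$, uniformly in $t\in S$. If $t_j\in S$ and $t_j\to t$, a subsequence of the corresponding solutions converges in $C^{2,\beta}$. The limit satisfies $G\ge C^{-1}I$ and solves the equation at $t$.

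Hence $S=[0,1]$, and the solution at $t=1$ solves \eqref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Au} T. Aubin, \emph{Some Nonlinear Problems in Riemannian Geometry}, Springer, 1998.

\bibitem{CL} J. Chu and Y. Liu, \emph{Alternative proof of the gradient estimate for complex Hessian equations}, arXiv:2609.33091.

\bibitem{DK} S. Dinew and S. Ko\l odziej, \emph{Liouville and Calabi--Yau type theorems for complex Hessian equations}, Amer. J. Math. 139 (2017), 403--415.

\bibitem{E} L. C. Evans, \emph{Classical solutions of fully nonlinear, convex, second-order elliptic equations}, Comm. Pure Appl. Math. 35 (1982), 333--363.

\bibitem{FWW0} J. Fu, Z. Wang and D. Wu, \emph{Form-type Calabi--Yau equations}, Math. Res. Lett. 17 (2010), 887--903.

\bibitem{FWW} J. Fu, Z. Wang and D. Wu, \emph{Form-type Calabi--Yau equations on K\"ahler manifolds of nonnegative orthogonal bisectional curvature}, arXiv:1010.2022; published in Calc. Var. Partial Differential Equations 52 (2015), 327--344. We refer to the arXiv version.

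\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{GS} B. Guo and J. Song, \emph{Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

\bibitem{Hou} Z. Hou, \emph{Complex Hessian equation on K\"ahler manifold}, arXiv:0812.4549.

\bibitem{HMW} Z. Hou, X.-N. Ma and D. Wu, \emph{A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. 17 (2010), 547--561.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018), 337--378.

\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015), 431--453.

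\bibitem{TWKT} V. Tosatti and B. Weinkove, \emph{The Calabi--Yau equation on the Kodaira--Thurston manifold}, arXiv:0906.0634.

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{The Monge--Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a compact K\"ahler manifold}, J. Amer. Math. Soc. 30 (2017), 311--346.

\bibitem{ZZ} J. Zhang and X. Zhang, \emph{The interpolation method for the complex Hessian equation on compact K\"ahler manifolds}, arXiv:2610.07852.

\end{thebibliography}

\end{document}
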